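\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
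\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[A product formula for the Dirac series of $\GL(n)$]{A product formula for the Dirac series of $\GL(n,\bH)$ and $\GL(n,\bR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Zhang classified the Dirac series of $\GL(n,\bH)$, computed their spin lowest $K$-types, and proved that for $\GL(n,\bH)$ and $\GL(n,\bR)$ this $K$-type is unique and has multiplicity one. We give a short proof of these results. Its main step shows that the multiplicity in the Dirac cohomology is multiplicative under unitary induction.
\end{abstract}

\subjclass[2020]{Primary 22E46.}
\keywords{Dirac cohomology, unitary induction, spin lowest $K$-type.}
\maketitle

\section{Introduction}

Parthasarathy's Dirac inequality \cite{P} bounds the infinitesimal character of a unitary representation of a real reductive group in terms of any one of its $K$-types. Vogan's Dirac cohomology records the cases of equality, and Huang and Pand\v{z}i\'c \cite{HP} proved that, when nonzero, it determines the infinitesimal character. The irreducible unitary representations with nonzero Dirac cohomology form the \emph{Dirac series}. The $K$-types that contribute to the cohomology are the \emph{spin lowest $K$-types} of Dong \cite{D}.

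For the general linear groups the following is known.
\begin{itemize}
\item[(i)] For $\GL(n,\bC)$, Barbasch and Pand\v{z}i\'c \cite{BP} determined the Dirac series. Barbasch, Dong and Wong \cite{BDW} showed that the spin lowest $K$-type is unique and has multiplicity one, and Dong and Wong \cite{DW1} computed it.
\item[(ii)] For $\GL(n,\bR)$, Dong and Wong \cite{DW3} determined the Dirac series, found one spin lowest $K$-type in each member, and conjectured its uniqueness.
\item[(iii)] Ding and Zhang \cite{DZ} determined the Dirac series of $\GL(n,\bH)$ with their spin lowest $K$-types, and proved uniqueness and multiplicity one over both $\bH$ and $\bR$.
\end{itemize}

The proof in \cite{DZ} realizes the representation by cohomological induction and examines the terms of the Blattner formula. It then treats the possible configurations of the infinitesimal character one at a time, using the Littlewood--Richardson rule.

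In this paper we prove the results in (iii) by a different route; see Theorems \ref{thm-main} and \ref{thm-real}. Uniqueness and multiplicity one follow from the value of a single multiplicity $m(\pi)$ in the tensor product of $\pi$ with the spin module. We show that
\[
m(\pi_1\times\pi_2)=m(\pi_1)\,m(\pi_2)
\]
for the induced representations that arise (Theorem \ref{thm-product}). By Frobenius reciprocity, $m(\pi_1\times\pi_2)$ is computed by the homomorphisms between two modules for the maximal compact subgroup of the Levi factor. The constituents of the first module satisfy an upper bound on their norm, and the Dirac inequality for $\pi_1$ and $\pi_2$ gives the same number as a lower bound for the second. Only the cases of equality survive, and they are easy to count. The argument covers $\bH$ and $\bR$ together, and it does not depend on how the two infinitesimal characters interlace.

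The closest earlier work is on complex groups. Frobenius reciprocity and the factorization of the spin module over a Levi subgroup were used in \cite[Theorem 2.4]{BP} to prove non-vanishing, and in \cite[Section 3]{BP} to prove multiplicity one for modules of infinitesimal character $\rho/2$ induced from characters. In \cite{BDW}, multiplicity one for induced modules is deduced from a finer statement about unipotent representations. The upper bound we use (Lemma \ref{lem-multiplet}) is due to Gross, Kostant, Ramond and Sternberg \cite{GKRS} and Kostant \cite{Ko}. Playing two opposite Dirac inequalities against each other is a classical device in $(\fg,K)$-cohomology \cite{VZ,HP}.

The formula for the spin lowest $K$-type of $\GL(n,\bH)$ is that of \cite{DZ}, and goes back to \cite{DW1,DW2}. We verify it in Section \ref{sec-main} by a reduction to $\Sp(2)$ and a direct count. Section \ref{sec-unique}, which proves non-vanishing, uniqueness and multiplicity one, is independent of Section \ref{sec-main}. No result of \cite{DZ} is used.

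\section{Preliminaries}

\subsection{Dirac cohomology}
Let $G=\GL(n,\bF)$ with $\bF=\bH$ or $\bR$. Let $K=\Sp(n)$ or $\mathrm{O}(n)$ accordingly, with identity component $K_0$. Write $\fg=\fk\oplus\fp$ for the complexified Cartan decomposition and $\fh=\ft\oplus\fa$ for a fundamental Cartan subalgebra. Norms come from the trace form. Let $W=W(\fk,\ft)$, and let $\rho_c$ be the half sum of $\Delta^+(\fk,\ft)$. We write $E_\gamma$ for the irreducible $\fk$-module of highest weight $\gamma$, and $\{v\}$ for the dominant $W$-conjugate of $v$.

Let $S_G$ be a spin module for the Clifford algebra of $\fp$. For a unitary $(\fg,K)$-module $\pi$, the Dirac cohomology $H_D(\pi)$ is the kernel of the Dirac operator on $\pi\otimes S_G$. We only need its structure as a $\fk$-module.

\begin{theorem}[\cite{P,HP}]\label{thm-HP}
Let $\pi$ be irreducible and unitary, with infinitesimal character $\chi$.
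\begin{itemize}
\item[(a)] If $\chi$ is real, every constituent $E_\gamma$ of $\pi\otimes S_G$ satisfies $\|\gamma+\rho_c\|\geq\|\chi\|$, and $H_D(\pi)$ is the sum of the constituents for which equality holds.
\item[(b)] If $E_\gamma$ occurs in $H_D(\pi)$, then $\gamma+\rho_c$, extended by zero on $\fa$, is $W(\fg,\fh)$-conjugate to $\chi$.
\end{itemize}
\end{theorem}

For $\GL(n,\bR)$, one applies the cited results to the restriction of $\pi$ to the identity component.

\subsection{Spin lowest $K$-types}
The \emph{spin norm} of a $K$-type $V$ is the minimum of $\|\gamma+\rho_c\|$ over the constituents $E_\gamma$ of $V\otimes S_G$. A \emph{spin lowest $K$-type} of $\pi$ is a $K$-type of $\pi$ of least spin norm.

\begin{theorem}[\cite{PRV}]\label{thm-PRV}
The module $E_\tau\otimes E_\sigma^*$ contains $E_{\{\tau-\sigma\}}$ exactly once. Every other constituent $E_\gamma$ satisfies $\|\gamma+\rho_c\|>\|\{\tau-\sigma\}+\rho_c\|$.
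\end{theorem}

\subsection{Structure theory}
Let $l$ be the rank of $K$. We use the usual coordinates on $\ft^*$, and scale the norm to be the Euclidean one. With $i<j$, the positive roots and their half sums $\rho_c$ and $\rho_n$ are as follows.
\[
\begin{array}{l|l|l|l|l}
G&\Delta^+(\fk,\ft)&\Delta^+(\fp,\ft)&\rho_c&\rho_n\\ \hline
\GL(l,\bH)&e_i\pm e_j,\ 2e_i&e_i\pm e_j&(l,\dots,1)&(l-1,\dots,0)\\
\GL(2l+1,\bR)&e_i\pm e_j,\ e_i&e_i\pm e_j,\ e_i,\ 2e_i&(l-\frac12,\dots,\frac12)&(l+\frac12,\dots,\frac32)\\
\GL(2l,\bR)&e_i\pm e_j&e_i\pm e_j,\ 2e_i&(l-1,\dots,0)&(l,\dots,1)
\end{array}
\]
We call the last row the \emph{even real case}. There $\overline{v}$ denotes $v$ with the sign of its last coordinate changed. In the other two cases we put $\overline{v}=v$. Let $\Sigma$ be the set consisting of $\rho_n$ and $\overline{\rho_n}$.

By \cite[Lemma 9.3.2]{W}, the $\fk$-module $S_G$ is a sum of $2^{[\dim\fa/2]}$ copies of the self-dual module
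\begin{equation}\label{eq-S}
S=\bigoplus_{\sigma\in\Sigma}E_\sigma,\qquad \ch S=\prod_{\alpha\in\Delta^+(\fp,\ft)}(e^{\alpha/2}+e^{-\alpha/2}).
\end{equation}
In the even real case, conjugation by $\mathrm{diag}(1,\dots,1,-1)\in K$ preserves each $K$-type $V$ and interchanges $E_\gamma$ and $E_{\overline\gamma}$. So in all cases
\begin{equation}\label{eq-sym}
[V\otimes E_\sigma:E_\gamma]=[V\otimes E_{\overline\sigma}:E_{\overline\gamma}],\qquad [V\otimes S:E_\gamma]=[V\otimes S:E_{\overline\gamma}].
\end{equation}

\subsection{Infinitesimal character}
Since $\fg$ is $\mathfrak{gl}(2n,\bC)$ or $\mathfrak{gl}(n,\bC)$, an infinitesimal character is a multiset of complex numbers. A vector $v\in\ft^*$, extended by zero on $\fa$, gives the multiset $\frac12(v,-v)$, with one extra $0$ for $\GL(2l+1,\bR)$.

\begin{definition}
Let $\Lambda=(\Lambda_1>\dots>\Lambda_l)$ be a sequence of positive integers, where $\Lambda_l=0$ is also allowed in the even real case. An irreducible unitary representation $\pi$ has \emph{type $\Lambda$} if its infinitesimal character is given by $\Lambda\in\ft^*$. We then put
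\[
m(\pi)=[\pi\otimes S:E_{\Lambda-\rho_c}],\qquad
\epsilon(\Lambda)=\begin{cases}2&\text{if $0$ is an entry of $\Lambda$},\\ 1&\text{otherwise}.\end{cases}
\]
\end{definition}

The weights of $\pi\otimes S$ lie in $\rho_n+\bZ^l$, and $\rho_n+\rho_c\in\bZ^l$. So by Theorem \ref{thm-HP}(b), \emph{every member of the Dirac series has a type}. If $\pi$ has type $\Lambda$, then by Theorem \ref{thm-HP} each constituent $E_\gamma$ of $\pi\otimes S$ satisfies
\begin{equation}\label{eq-Dirac}
\|\gamma+\rho_c\|\geq\|\Lambda\|,\quad\text{with equality only if }\gamma+\rho_c=\Lambda\text{ or }\overline\Lambda.
\end{equation}
Together with Theorem \ref{thm-PRV}, this gives
\begin{equation}\label{eq-m}
m(\pi)=\sum_\tau\,[\pi:E_\tau]\cdot\#\big\{\sigma\in\Sigma:\{\tau-\sigma\}=\Lambda-\rho_c\big\}.
\end{equation}

\begin{lemma}\label{lem-criterion}
Let $\pi$ have type $\Lambda$. Then $H_D(\pi)\neq0$ if and only if $m(\pi)>0$. If $m(\pi)=\epsilon(\Lambda)$, then $\pi$ has exactly one spin lowest $K$-type, and it has multiplicity one.
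\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{thm-HP}(a), \eqref{eq-sym} and \eqref{eq-Dirac}. For the same reasons, when $m(\pi)>0$ the spin lowest $K$-types are the $K$-types $V$ of $\pi$ with $[V\otimes S:E_{\Lambda-\rho_c}]>0$. If $0$ is an entry of $\Lambda$, this multiplicity is even, because the two summands of $S$ contribute equally by \eqref{eq-sym}. So each copy of a spin lowest $K$-type contributes at least $\epsilon(\Lambda)$ to $m(\pi)$.
\end{proof}

\subsection{The $A_{\mathfrak q}(\lambda)$ modules}\label{sec-Aq}
We write $\times$ for normalized parabolic induction, and $\det$ for the reduced norm when $\bF=\bH$. For an integer $d\geq1$, let $\delta_d$ be the $d$-dimensional irreducible representation of $\GL(1,\bH)$, or the relative discrete series of $\GL(2,\bR)$, with infinitesimal character $(\frac d2,-\frac d2)$. The Speh representation $u(\delta_d,k)$ is the Langlands quotient of
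\[
|\det|^{\frac{k-1}2}\delta_d\times|\det|^{\frac{k-3}2}\delta_d\times\dots\times|\det|^{-\frac{k-1}2}\delta_d.
\]
Its infinitesimal character is given by the \emph{chain}
\[
\cC=(A,A-2,\dots,a)\in\ft^*,\qquad A=d+k-1,\quad a=d-k+1.
\]
Assume that $a\geq1$ if $\bF=\bH$, and $a\geq0$ if $\bF=\bR$. We then write $\pi(\cC)=u(\delta_d,k)$. This is the weakly good module $A_{\mathfrak q}(\lambda)$ with Levi subgroup $\GL(k,\bC)$ and $\bC_\lambda=(\det/|\det|)^{a-1}$; see \cite{V,BR}. Put
\[
\mu=(\beta,\dots,\beta)\in\bZ^k,\qquad \beta=d-1\ \text{ if }\bF=\bH,\qquad \beta=d+1\ \text{ if }\bF=\bR.
\]
The $K$-type of highest weight $\mu$ occurs once in $\pi(\cC)$. Every other $K$-type has a highest weight equal to $\mu$ plus a nonempty sum of roots $e_i+e_j$, $i\le j$. See \cite[Theorem 5.3]{VZ} for $\bH$ and \cite[Section 1]{DW3} for $\bR$.

\subsection{Unitary representations of type $\Lambda$}
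We use Vogan's classification \cite{V} in the form given in \cite[Theorem 1.1]{BR}.

\begin{theorem}\label{thm-Vogan}
Let $u$ run over the unitary characters of the groups $\GL(r,\bF)$ and the representations $|\det|^{\sqrt{-1}\,y}u(\delta_d,k)$ with $y\in\bR$, where $d\geq2$ if $\bF=\bH$. The irreducible unitary representations of the groups $\GL(n,\bF)$ are exactly the products of representations $u$ and $|\det|^su\times|\det|^{-s}u$. Here $0<s<1$ if $\bF=\bH$ and $u$ is a character, and $0<s<\frac12$ otherwise. The order of the factors is immaterial.
\end{theorem}

We call the following representations \emph{blocks}. Each has a type, which we call its chain.
\begin{itemize}
\item[(a)] The modules $\pi(\cC)$.
\item[(b)] The trivial character $\mathbf 1_r$ of $\GL(r,\bH)$, with chain $(2r-1,\dots,3,1)$. The characters $\sgn_r^\eta=\sgn(\det)^\eta$ of $\GL(r,\bR)$, whose chain consists of the positive numbers among $r-1,r-3,\dots$.
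\item[(c)] The representations $\sgn_{2b-1}^{\eta_1}\times\sgn_1^{\eta_2}$ of $\GL(2b,\bR)$, with chain $(2b-2,\dots,2,0)$.
\end{itemize}

\begin{corollary}\label{cor-blocks}
A representation of type $\Lambda$ is a product of blocks whose chains partition $\Lambda$. If $\bF=\bH$, at most one block is a character. If $\bF=\bR$, we may take at most one block to have odd size.
\end{corollary}

\begin{proof}
Twice the infinitesimal character consists of integers. No nonzero integer is repeated, and $0$ occurs at most twice, and not at all if $\bF=\bH$.

Integrality excludes imaginary twists. It also excludes all complementary series except $|\det|^{1/2}\mathbf 1_r\times|\det|^{-1/2}\mathbf 1_r$ over $\bH$, and this one would contribute a $0$. A Speh factor with $a<0$ would contribute $-a$ twice, and one with $a=0$ is impossible over $\bH$. Two characters over $\bH$ would both contribute $1$.

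Over $\bR$, each character of odd size contributes a $0$, so there are at most two of them. If there are two, one has size $1$, since otherwise both contribute $2$. Together they form a block of kind (c).
\end{proof}

\section{Dirac series of $\GL(n,\bH)$ and their spin lowest $K$-types}\label{sec-main}

In this section $\bF=\bH$.

\subsection{The classification and the algorithm}

\begin{theorem}[{\cite[Theorem 3.4]{DZ}}]\label{thm-main}
An irreducible unitary representation $\pi$ of $\GL(n,\bH)$ has nonzero Dirac cohomology if and only if
\begin{equation}\label{eq-pi}
\pi=\pi(\cC_1)\times\dots\times\pi(\cC_t)\times\mathbf 1_r\qquad(t,r\geq0),
\end{equation}
where $\cC_1,\dots,\cC_t$ and $\cU=(2r-1,\dots,3,1)$ are pairwise disjoint chains of positive integers. In that case, let $\Lambda$ be their union. Then $H_D(\pi)\cong2^{[n/2]}E_{\Lambda-\rho_c}$, and $\pi$ has a unique spin lowest $K$-type. This $K$-type has multiplicity one, and its highest weight is the vector $\tau$ given by Algorithm \ref{alg}.
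\end{theorem}

\begin{proof}
A member of the Dirac series has a type, so it has the form \eqref{eq-pi} by Corollary \ref{cor-blocks}. Conversely, \eqref{eq-pi} is irreducible and unitary by Theorem \ref{thm-Vogan}, and it has type $\Lambda$. Theorem \ref{thm-quat} below gives $m(\pi)=1$. By \eqref{eq-Dirac} and Lemma \ref{lem-criterion}, this proves everything except the formula for the highest weight.

By Lemmas \ref{lem-occurs} and \ref{lem-norm} below, $E_\tau$ occurs in $\pi$ and has spin norm at most $\|\Lambda\|$. By \eqref{eq-Dirac}, it is the spin lowest $K$-type.
\end{proof}

\begin{algorithm}\label{alg}
List $\cC_1,\dots,\cC_t$ in decreasing order of their largest entries, and put $\cU$ last. For $x\in\Lambda$, let $j(x)$ be the number of entries $\leq x$ in the chain of $x$. Let $\beta(x)=\frac{A+a}2-1$ if $x$ lies in $\cC_i=(A,\dots,a)$, and $\beta(x)=0$ if $x\in\cU$.

Call $(x,x+1)$ a \emph{marked pair} if both numbers lie in $\Lambda$ and the chain of $x+1$ comes later than that of $x$. Start from $\tau_x=\beta(x)$, and do the following for each marked pair.
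\begin{itemize}
\item[(I)] If $x+1\notin\cU$, add $j(x)$ to $\tau_x$ and subtract $j(x)$ from $\tau_{x+1}$.
\item[(II)] If $x+1\in\cU$, add $r-\frac x2$ to both $\tau_x$ and $\tau_{x+1}$.
\end{itemize}
Let $\tau$ be the decreasing rearrangement of $(\tau_x)_{x\in\Lambda}$.
\end{algorithm}

\emph{Marked pairs are disjoint.} Indeed, suppose that $(x-1,x)$ and $(x,x+1)$ are both marked. Then neither $x-1$ nor $x$ lies in $\cU$, so the chain of $x-1$ reaches higher than that of $x$. It therefore contains $x+1$, and $(x,x+1)$ is not marked.

\begin{remark}
Rules (I) and (II) are Algorithms 3.5 and 3.6 of \cite{DZ}, up to the order of the coordinates within a chain. Indeed, consider two chains $(A,\dots,a)$ and $(B,\dots,b)$ other than $\cU$, with $A>B$. They have marked pairs between them exactly when $B>a$. If the first chain has $p$ entries below $B$, the amounts transferred by (I) are $p,p-1,\dots$, one for each entry of the second chain above $a$. Rule (II) adds, for each even $x\in\Lambda$ below $2r-1$, the number of entries of $\cU$ above $x$. In Case (II) of \cite[Algorithm 3.5]{DZ}, the index $m$ should be read as the number of entries of the first chain above $B$, as it is in the proof given there and in \cite[Algorithm 2.2]{DW1}.
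\end{remark}

\begin{example}
Take $\cC_1=(8,6,4,2)$, $\cC_2=(7)$ and $\cU=(3,1)$. The marked pairs are $(6,7)$ and $(2,3)$. The algorithm changes $(4,4,4,4;6;0,0)$ into $(4,7,4,5;3;1,0)$, so $\tau=(7,5,4,4,3,1,0)$. Then $\tau-\rho_n=(1,0,0,1,1,0,0)$ is conjugate to $\Lambda-\rho_c=(1,1,1,0,0,0,0)$.
\end{example}

\subsection{The $K$-type $E_\tau$ occurs in $\pi$}
We use three standard facts about symplectic groups. Fix a large integer $N$. Let $V(\lambda)$ be the irreducible $\Sp(N)$-module of highest weight $\lambda$, and let $\omega_i=e_1+\dots+e_i$. For a highest weight $\mu=(\mu_1,\dots,\mu_k)$ of $\Sp(k)$ with $\mu_1\leq N$, put $\mu^\dagger=\sum_{i=1}^k\omega_{N-\mu_i}$.

\begin{itemize}
\item[(F1)] The multiplicity of $E_{\mu^1}\boxtimes\dots\boxtimes E_{\mu^s}$ in the restriction of $E_\tau$ from $\Sp(\sum k_i)$ to $\prod\Sp(k_i)$ equals the multiplicity of $V(\tau^\dagger)$ in $\bigotimes_iV((\mu^i)^\dagger)$. This is the reciprocity law given by skew Howe duality \cite[Main Theorem]{HLLS}.
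\item[(F2)] The set $\Gamma$ of tuples $(\lambda_1,\dots,\lambda_s;\lambda)$ with $V(\lambda)\subset\bigotimes_iV(\lambda_i)$ is closed under addition. Indeed, by the Borel--Weil theorem, membership in $\Gamma$ means that a line bundle on a product of flag varieties has a nonzero invariant section, and such sections can be multiplied.
\item[(F3)] The $\Sp(2)$-module $E_{(p,q)}$ contains $E_u\boxtimes E_v$ if $p+q\equiv u+v\pmod2$ and $|u-v|\leq p-q\leq u+v\leq p+q$. This is the interlacing rule for $\mathrm{Spin}(5)\supset\mathrm{Spin}(4)$ \cite[Section 8.1]{GW}.
\end{itemize}

\begin{lemma}\label{lem-occurs}
The numbers $\tau_x$ are non-negative, and $E_\tau$ occurs in $\pi$.
\end{lemma}

\begin{proof}
We first check the conditions of (F3) for a marked pair, with $(p,q)=(\tau_x,\tau_{x+1})$ and $(u,v)=(\beta(x),\beta(x+1))$. Under rule (II) we have $v=0$ and $p-q=u$ with $q>0$, so they hold. Under rule (I) we have $p+q=u+v$ and $p\geq u$, so we need $p\geq v$ and $q\geq0$. Let $(A,\dots,a)$ and $(B,\dots,b)$ be the chains of $x$ and $x+1$. Then $A>B\geq x+1\geq b$, $a+b\geq3$ and $j(x)=\frac{x-a}2+1$. Hence
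\[
p=\frac{A+x}2\geq\frac{B+b}2>v,\qquad q=\frac{(B-x)+(a+b)}2-2\geq0.
\]

For the $i$-th chain, including $\cU$, let $\mu^i$ be the constant vector formed by its numbers $\beta(x)$. The corresponding factor of \eqref{eq-pi} contains $E_{\mu^i}$. By Frobenius reciprocity and (F1), it suffices to show that $((\mu^1)^\dagger,(\mu^2)^\dagger,\dots;\tau^\dagger)$ lies in $\Gamma$.

This tuple is $\sum_{x\in\Lambda}T_x$, where $T_x$ has $\omega_{N-\beta(x)}$ in the place of the chain of $x$, has $\omega_{N-\tau_x}$ in the last place, and is zero elsewhere. If $x$ is in no marked pair, then $\tau_x=\beta(x)$ and so $T_x\in\Gamma$. If $(x,x+1)$ is marked, then $T_x+T_{x+1}\in\Gamma$ by (F3) and (F1). Now apply (F2).
\end{proof}

\subsection{The spin norm of $E_\tau$}

\begin{lemma}\label{lem-norm}
We have $\|\{\tau-\rho_n\}+\rho_c\|\leq\|\Lambda\|$.
\end{lemma}

\begin{proof}
The function $f(v)=\|\{v\}+\rho_c\|=\max_{w\in W}\|v+w\rho_c\|$ is convex and $W$-invariant. Let $\alpha$ be a positive root with $\langle\xi,\alpha\rangle<0$. Since $\tau$ is dominant, $\tau-s_\alpha\xi$ lies on the segment from $\tau-\xi$ to $s_\alpha(\tau-\xi)$, so $f(\tau-s_\alpha\xi)\leq f(\tau-\xi)$. Repeating this gives $f(\tau-\rho_n)\leq f(\tau-\xi)$ for every $\xi\in W\rho_n$. It therefore suffices to find $\xi\in W\rho_n$ with $\tau-\xi\in W(\Lambda-\rho_c)$.

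The coordinates of $\Lambda-\rho_c$ are $\gamma_x=x-\#\{y\in\Lambda:y\leq x\}$. Put $\xi_x=\tau_x+\gamma_x$ for $x\in\cU$, and $\xi_x=\tau_x-\gamma_x$ otherwise. Consider a chain with $k$ entries, and let $z$ be the total number of entries in later chains. We claim that, after a permutation of the $\tau_x$ within this chain, its numbers $\xi_x$ are $z,z+1,\dots,z+k-1$ in some order. The claim shows that $(\xi_x)$ is a permutation of $\rho_n$, which proves the lemma.

For $x$ in the chain, let $n_-(x)$ count the entries below $x$ in earlier chains, and let $n_+(x)$ count the entries above $x$ in later chains. Then
\begin{equation}\label{eq-gamma}
\gamma_x=x-j(x)-n_-(x)-z+n_+(x).
\end{equation}

\emph{The chain $\cU$.} Here $\gamma_x=j(x)-1-n_-(x)$, and $n_-(x)$ is the number of entries $\leq x$ of $\cU$ that lie in marked pairs. If $x$ is in a marked pair, then $\tau_x=r-j(x)+1$, so $\xi_x=r-n_-(x)$. If not, then $\xi_x=\gamma_x$ is the number of unpaired entries of $\cU$ below $x$. So the paired entries take the values $r-1,r-2,\dots$, and the others take the values $0,1,\dots$, as claimed.

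\emph{A chain $\cC_i=(A,\dots,a)$.} An earlier chain reaches above $A$, so if it has an entry below $x$, it contains $x-1$. Hence $n_-(x)=j(x-1)$ if $(x-1,x)$ is marked, and $n_-(x)=0$ otherwise. In other words, $n_-(x)$ is the amount subtracted from $\tau_x$ by the algorithm. Let $h(x)$ be the amount added, and call $x$ \emph{raised} if $(x,x+1)$ is marked. Since $x=a+2j(x)-2$ and $\beta(x)=a+k-2$, formula \eqref{eq-gamma} gives
\[
\xi_x=z+k-j(x)-n_+(x)+h(x).
\]
If $A<2r-1$, every $x$ is raised by rule (II), and $h(x)=r-\frac x2=n_+(x)$. So $\xi_x=z+k-j(x)$, as claimed.

Suppose that $A>2r-1$. The entries raised by rule (II), if any, are $a,a+2,\dots,2r-2$. On them $h$ takes the same values as $j$, in the opposite order. After reversing these $\tau_x$, we have $h(x)=j(x)$ for every raised $x$. All entries of later chains are less than $A$, so $n_+(x)$ is the number of raised entries $\geq x$ of $\cC_i$. If $x$ is raised, then $\xi_x=z+k-n_+(x)$. If not, then $\xi_x-z$ is the number of unraised entries of $\cC_i$ above $x$. So the raised entries take the values $z+k-1,z+k-2,\dots$, and the others take the values $z,z+1,\dots$, as claimed.
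\end{proof}

\section{Uniqueness and multiplicity one of the spin lowest $K$-type}\label{sec-unique}

In this section $\bF=\bH$ or $\bR$.

\subsection{The product formula}
Let $\fk'\subset\fk$ be the complexified Lie algebra of a closed subgroup of $K$, with $\ft\subset\fk'$. Give it the positive roots inherited from $\fk$, with half sum $\rho_c'$. Write $E'_\gamma$ for its irreducible modules. The spin module $S'$ of $\fk/\fk'$ is a $\fk'$-module with
\[
\ch S'=\prod_{\alpha\in\Delta^+(\fk,\ft)\setminus\Delta^+(\fk',\ft)}(e^{\alpha/2}+e^{-\alpha/2}).
\]
The next lemma is known \cite{GKRS,Ko}. We include its short proof.

\begin{lemma}\label{lem-multiplet}
Let $\Lambda-\rho_c$ be dominant integral. Every constituent $E'_{\nu-\rho_c'}$ of $E_{\Lambda-\rho_c}\otimes S'$ satisfies $\|\nu\|\leq\|\Lambda\|$. The constituents with equality are given by the $\fk'$-dominant $\nu\in W\Lambda$, and each occurs exactly once.
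\end{lemma}

\begin{proof}
By the Weyl character formula, $\ch E_{\rho_c}=\prod_{\alpha\in\Delta^+(\fk,\ft)}(e^{\alpha/2}+e^{-\alpha/2})$. So, coefficient by coefficient,
\[
e^{\rho_c'}\ch(E_{\Lambda-\rho_c}\otimes S')\leq\ch(E_{\Lambda-\rho_c}\otimes E_{\rho_c}).
\]
The weights on the right lie in the convex hull of $W\Lambda$, and those in $W\Lambda$ have multiplicity one. Hence every weight $\nu-\rho_c'$ of $E_{\Lambda-\rho_c}\otimes S'$ has $\|\nu\|\leq\|\Lambda\|$. In case of equality, $\nu\in W\Lambda$ and the weight has multiplicity one.

Conversely, let $\nu=w\Lambda$ be $\fk'$-dominant. Then $\Delta^+(\fk',\ft)\subset w\Delta^+(\fk,\ft)$, so $w\rho_c-\rho_c'$ is a weight of $S'$. Thus $\nu-\rho_c'=w(\Lambda-\rho_c)+(w\rho_c-\rho_c')$ is a weight of the tensor product. It is a highest weight, because $\|\nu+\alpha\|>\|\Lambda\|$ for all $\alpha\in\Delta^+(\fk',\ft)$.
\end{proof}

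\begin{theorem}\label{thm-product}
For $i=1,2$, let $\pi_i$ be a representation of $\GL(n_i,\bF)$ of type $\Lambda^i$. Suppose that $\pi=\pi_1\times\pi_2$ has type $\Lambda$. If $\bF=\bR$, suppose also that $n_1$ is even. Then
\[
m(\pi)=m(\pi_1)\,m(\pi_2).
\]
\end{theorem}

\begin{proof}
A subscript $i$ refers to $\GL(n_i,\bF)$. Let $K'=K_0\cap(K_1\times K_2)$. This group has $c$ components, where $c=1$ for $\bH$ and $c=2$ for $\bR$. By the parity assumption, $\fk'=\fk_1\oplus\fk_2$ has the same rank as $\fk$. We take $\ft=\ft_1\oplus\ft_2$, so that $\Lambda$ is a permutation of $(\Lambda^1,\Lambda^2)$. Put $E=E_{\Lambda-\rho_c}$.

\smallskip
\noindent\textbf{Step 1: Frobenius reciprocity.} The weights of $E\otimes S$ lie in $\bZ^l$, so it is a representation of $K_0$. The restriction of $\pi$ to $K_0$ is induced from $K'$, and $S$ is self-dual. Hence
\[
m(\pi)=\dim\Hom_{K'}(E\otimes S,\pi_1\boxtimes\pi_2).
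\]
Suppose that $\bF=\bR$ and that $g=(g_1,g_2)$ lies in the non-identity component of $K'$. Since $n_1$ is even and $\det g_1=-1$, both $1$ and $-1$ are eigenvalues of $g$. So $g$ has the eigenvalue $-1$ on $\fp\cong\mathrm{Sym}^2\bC^n$. After conjugating $g$ into the maximal torus of $K_0$, we have $e^\alpha(g)=-1$ for some $\alpha\in\Delta^+(\fp,\ft)$. By \eqref{eq-S}, the character of $E\otimes S$ vanishes at $g$. The orthogonality relations now give, for both $\bH$ and $\bR$,
\[
c\,m(\pi)=\dim\Hom_{\fk'}(E\otimes S,\pi_1\boxtimes\pi_2).
\]

\noindent\textbf{Step 2: Splitting the spin module.} The $\fk'$-modules $\fp/(\fp_1\oplus\fp_2)$ and $\fk/\fk'$ are isomorphic, since each is the complexification of the space of upper right $n_1\times n_2$ corners. Comparing characters gives $S\cong S'\otimes(S_1\boxtimes S_2)$ as $\fk'$-modules. Therefore
\begin{equation}\label{eq-key}
c\,m(\pi)=\dim\Hom_{\fk'}\big(E\otimes S',\ (\pi_1\otimes S_1)\boxtimes(\pi_2\otimes S_2)\big).
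\end{equation}

\noindent\textbf{Step 3: The two inequalities.} Let $E'_{\nu-\rho_c'}$, with $\nu=(\nu^1,\nu^2)$, occur in both modules in \eqref{eq-key}. Lemma \ref{lem-multiplet} and \eqref{eq-Dirac} give
\[
\|\Lambda\|^2\geq\|\nu^1\|^2+\|\nu^2\|^2\geq\|\Lambda^1\|^2+\|\Lambda^2\|^2=\|\Lambda\|^2.
\]
So equality holds throughout. Hence $\nu\in W\Lambda$, and each $\nu^i$ is $\Lambda^i$ or $\overline{\Lambda^i}$. Conversely, for each such $\nu$, the module $E'_{\nu-\rho_c'}$ occurs once in the first module by Lemma \ref{lem-multiplet}, and $m(\pi_1)m(\pi_2)$ times in the second by \eqref{eq-sym}.

It remains to see that there are exactly $c$ such $\nu$. For $\bH$ this is clear. For $\bR$, suppose first that $n$ is odd or that $0$ is an entry of $\Lambda$. Then $\overline{\Lambda^i}\neq\Lambda^i$ for exactly one $i$, and both choices of $\nu$ lie in $W\Lambda$. Otherwise there are four choices, and $W\Lambda$ contains the two with an even number of sign changes.
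\end{proof}

\subsection{The blocks}

\begin{lemma}\label{lem-blocks}
Let $\pi$ be a block with chain $\Lambda$. If $\pi$ is of kind {\rm(c)} and $\eta_1+\eta_2\not\equiv b\pmod2$, then $m(\pi)=0$. In every other case $m(\pi)=\epsilon(\Lambda)$.
\end{lemma}

\begin{proof}
Put $\gamma=\Lambda-\rho_c$. We count the pairs $(\tau,\sigma)$ in \eqref{eq-m}.

(a) In the notation of Subsection \ref{sec-Aq}, the vector $\mu-\rho_n$ is $\gamma$ written backwards. Let $\|\cdot\|_1$ be the sum of the absolute values of the coordinates. If $\{\tau-\sigma\}=\gamma$, then $\|\tau\|_1\leq\|\gamma\|_1+\|\rho_n\|_1=\|\mu\|_1$, so $\tau$ is $\mu$ or $\overline\mu$. The pair $(\mu,\rho_n)$ contributes $1$, and this settles the case of $\bH$. For $\bR$, the vectors $\mu-\overline{\rho_n}$ and $\overline\mu-\rho_n$ are longer than $\gamma$. Finally $\{\overline\mu-\overline{\rho_n}\}=\overline\gamma$, which equals $\gamma$ exactly when the chain ends in $0$.

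(b) Here $\pi\otimes S\cong S$ and $\gamma=\rho_n$, so $m(\pi)=1$.

(c) As a $K_0$-module, $\pi$ is the sum of the spaces of spherical harmonics on $\bR^{2b}$ of degrees $p\equiv\eta_1+\eta_2\pmod2$. We have $\gamma=(b-1,\dots,1,0)$. If $b\geq2$, then $\tau=(p,0,\dots,0)$ and $\tau-\sigma=(p-b,-(b-1),\dots,\mp1)$. For either $\sigma$, this is conjugate to $\gamma$ exactly when $p=b$. If $b=1$, then $\tau=\pm p$, and the condition is $\tau=\sigma=\pm1$. In both cases the degree $p=b$ contributes $2$, and no other degree contributes.
\end{proof}

\subsection{The $\GL(n,\bH)$ and $\GL(n,\bR)$ cases}
Let $\pi$ have type $\Lambda$. Write $\pi=\pi_1\times\dots\times\pi_s$ as in Corollary \ref{cor-blocks}. If $\bF=\bR$ and one block has odd size, put it last; in that case $n$ is odd, so no chain contains $0$. Each product $\pi_i\times\dots\times\pi_s$ is irreducible and unitary, and its type is the union of its chains. So Theorem \ref{thm-product} gives
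\begin{equation}\label{eq-all}
m(\pi)=m(\pi_1)\cdots m(\pi_s).
\end{equation}

\begin{theorem}\label{thm-quat}
Every representation $\pi$ of $\GL(n,\bH)$ of type $\Lambda$ has $m(\pi)=1$.
\end{theorem}

\begin{proof}
Each factor in \eqref{eq-all} equals $1$ by Lemma \ref{lem-blocks}.
\end{proof}

This completes the proof of Theorem \ref{thm-main}. Over $\bR$, the same formula gives both the classification in \cite{DW3} and the statement conjectured in \cite[Conjecture 4.5]{DW3} and proved in \cite{DZ}.

\begin{theorem}\label{thm-real}
An irreducible unitary representation $\pi$ of $\GL(n,\bR)$ has nonzero Dirac cohomology if and only if it has a type $\Lambda$ and its block of kind {\rm(c)}, if there is one, satisfies $\eta_1+\eta_2\equiv b\pmod2$. In that case $\pi$ has a unique spin lowest $K$-type, and this $K$-type has multiplicity one.
\end{theorem}

\begin{proof}
Every member of the Dirac series has a type, so we may assume that $\pi$ has type $\Lambda$. At most one of its chains contains $0$. By \eqref{eq-all} and Lemma \ref{lem-blocks}, we get $m(\pi)=\epsilon(\Lambda)$ if the parity condition holds, and $m(\pi)=0$ if it fails. Now apply Lemma \ref{lem-criterion}.
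\end{proof}

\end{document}
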